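\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[pdfpagemode=UseNone]{hyperref}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mix}{mix}

\begin{document}

\title{\textbf{Bootstrap Percolation and Signed Distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Two finite patterns in $\mathbb{Z}^2$ define a growth process in which a point is occupied once it is the only vacancy in some translate of either pattern. Beluhov proved that the least number of points from which the whole lattice can be grown, when finite, is the mixed volume of the convex hulls of the patterns. We give a short proof by sorting the points of a generically shifted lattice according to their signed distance from the Minkowski sum of the two hulls. \end{abstract}

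\section{Introduction} \label{intro}

Let $A$ and $B$ be finite subsets of $\mathbb{Z}^2$ with at least two points each. We refer to them as the \emph{patterns}, and to their lattice translates as \emph{copies}. Start with a set of occupied points, the \emph{seed}, and apply the following rule repeatedly: Whenever all points of a copy but one are occupied, the remaining point becomes occupied too. The seed \emph{percolates} if every lattice point is occupied sooner or later. This process belongs to the family of $\mathcal{U}$-bootstrap percolation models of \cite{BSU}.

Write $P$ and $Q$ for the convex hulls of $A$ and $B$. Their \emph{mixed volume} is \[\mix(P, Q) = \vol(P + Q) - \vol P - \vol Q,\] where $\vol$ denotes area and $P + Q = \{x + y \mid x \in P,\ y \in Q\}$ is the Minkowski sum. A unit vector is a \emph{stable direction} if it is the outward normal both of a side of $P$ and of a side of $Q$. (A segment is regarded as a polygon with two sides, facing opposite ways.)

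Our subject is the following result of Beluhov \cite[Theorem 2]{B}:

\begin{theorem} \label{main} If $A$ and $B$ have a stable direction, then no finite seed percolates. If they have none, then the minimum size of a percolating seed is $\mix(P, Q)$. \end{theorem}

The plan in \cite{B} is to list the lattice points in a suitable order, and to take as the seed those points which do not come last in any copy. Most of the work goes into the list. A criterion for a polygon to have $P + Q$ as a Minkowski summand is used to dismantle $P + Q$ one vertex at a time, and then to dismantle each member of an infinite chain of larger polygons down to its predecessor. Two double counts, based on Pick's formula and the additivity of the mixed volume, give the size of the seed and show that the larger polygons contribute nothing to it. Finally, a linear-algebraic argument shows that the seed is optimal. The same paper derives the lower bound a second time from Bernstein's theorem. We know of no other proof.

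We keep the plan, but we write the list down directly: \emph{Shift the lattice generically, and sort its points by their signed distance from $P + Q$.} One short lemma then tells us which copies a point can come last in. The summand criterion, the dismantling, the chain of polygons, Pick's formula, and the additivity of the mixed volume all become unnecessary. The closing linear-algebraic step is the one from \cite{B}, and we include its proof.

Several of our tools come from elsewhere. Generic shifts of a Minkowski sum were used by Canny and Emiris \cite{CE} for sparse resultants; see also \cite{PS} for monomial bases counted by the mixed volume. Averaging over shifts goes back to Blichfeldt \cite{Bl}. For a single pattern, filling in values along an increasing family of convex sets is studied in \cite{Sa}. Our seed resembles the set of standard monomials of a Gr\"obner basis, a notion developed for difference equations on $\mathbb{Z}^d$ in \cite{PU}. For linear algebra as a source of lower bounds in bootstrap percolation, see \cite{BBMR}. No result from these works is assumed below.

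Section \ref{prelim} recalls some elementary facts, and Section \ref{plane} contains the proof of Theorem~\ref{main}. Section \ref{further} records one by-product which is valid in every dimension. We do not revisit the applications to nonlinear difference equations given in \cite{B}.

\section{Preliminaries} \label{prelim}

Let $C$ be a finite nonempty subset of $\mathbb{R}^2$. Its \emph{support function} is $h_C(v) = \max_{c \in C} v \cdot c$. This function is convex and positively homogeneous, and $h_{C + D} = h_C + h_D$. A point $x$ lies in the convex hull of $C$ if and only if $v \cdot x \le h_C(v)$ for all unit vectors $v$. Since $P + Q$ is the convex hull of $A + B$, the inclusion $A + q \subseteq P + Q$ says that $v \cdot q + h_A(v) \le h_A(v) + h_B(v)$ for all such $v$. Cancelling $h_A(v)$, and arguing symmetrically for $B$, we get \begin{equation} \label{fit} A + q \subseteq P + Q \iff q \in Q, \qquad B + q \subseteq P + Q \iff q \in P. \end{equation}

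Given a unit vector $u$, we call $c \in C$ the \emph{$u$-peak} of $C$ if $u \cdot c > u \cdot c'$ for all other $c' \in C$. In that case, $h_C(v) = v \cdot c$ for all $v$ near $u$. Notice that $u$ is a stable direction precisely when neither $A$ nor $B$ has a $u$-peak.

We will also use the following obvious fact about a vector $z \in \mathbb{R}^2$: \begin{equation} \label{circle} \text{If $v \mapsto v \cdot z$ has a local maximum on the unit circle at $u$, then $z = |z|u$.} \end{equation}

Lastly, the integer translates of $[0, 1)^2$ tile the plane. Hence every convex polygon $F$, degenerate or not, satisfies \begin{equation} \label{mean} \int_{[0, 1)^2} |F \cap (\mathbb{Z}^2 + t)| \, dt = \vol F. \end{equation}

\section{The Plane} \label{plane}

In the three lemmas below, we assume that $A$ and $B$ have no stable direction.

Call a point of $\mathbb{R}^2$ \emph{generic} if it lies on no line through two integer points. There are countably many such lines, so almost every point is generic. Fix a generic $t$. We run the process on the shifted lattice $\Lambda = \mathbb{Z}^2 + t$, all of whose points are generic. Accordingly, a copy of a set $C \subseteq \mathbb{Z}^2$ now means a set $C + q$ with $q \in \Lambda$.

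Put $h = h_A + h_B$ and \[\delta(x) = \max_{|v| = 1} \bigl(v \cdot x - h(v)\bigr).\] This is the signed distance from $x$ to the boundary of $P + Q$, though we only need the formula. We have $\delta(x) \le 0$ if and only if $x \in P + Q$, and $\delta(x) \to \infty$ as $|x| \to \infty$. So we can arrange the points of $\Lambda$ in a sequence along which $\delta$ is nondecreasing, breaking ties arbitrarily, and the points in $P + Q$ will come first. We say that a point \emph{ends} a copy when it is the last point of that copy in this sequence.

All of the geometry is in the next lemma.

\begin{lemma} \label{peak} Let $p \in \Lambda$, and let $u$ be a unit vector with $\delta(p) = u \cdot p - h(u)$.
\begin{enumerate}
\item[(i)] If $p$ ends a copy of $A$ or $B$, then $p$ is the $u$-peak of that copy.
\item[(ii)] If both $A$ and $B$ have a $u$-peak, then $p \notin P + Q$.
\item[(iii)] If $p \notin P + Q$ and $p$ is the $u$-peak of a copy of $A$, $B$, or $A + B$, then $p$ ends that copy.
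\end{enumerate} \end{lemma}

\begin{myproof} In (i) and (iii), let $C + q$ be the copy in question and set \[g(v) = \max_{x \in C + q} \bigl(v \cdot x - h(v)\bigr) = v \cdot q + h_C(v) - h(v).\]

(i) Say $C = A$, so that $g(v) = v \cdot q - h_B(v)$. Since $p$ ends the copy, every unit vector $v$ satisfies \[g(v) \le \max_{x \in A + q} \delta(x) = \delta(p) = u \cdot p - h(u) \le g(u).\] Thus $u$ maximises $g$ on the unit circle. Taking $v = u$, we also see that $p$ maximises $u \cdot x$ over the copy. Suppose that a second point of the copy does so too. Then $u$ is perpendicular to a nonzero integer vector, and $A$ has no $u$-peak. As $u$ is not stable, $B$ has a $u$-peak $b$. Near $u$ we have $g(v) = v \cdot (q - b)$, so $q$ lies on the line $b + \mathbb{R}u$ by \eqref{circle}. This line passes through two integer points, whereas $q$ is generic, a contradiction.

(ii) Let $a$ and $b$ be the two peaks. Near $u$ we have $v \cdot p - h(v) = v \cdot (p - a - b)$. So \eqref{circle} gives $\delta(p) = |p - a - b|$, which is positive because $p$ is not an integer point.

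(iii) Since $h - h_C$ is one of $h_B$, $h_A$, and $0$, the function $g$ is concave and positively homogeneous. Near $u$ it agrees with $v \cdot p - h(v)$. Hence it has a local maximum on the unit circle at $u$, with value $g(u) = \delta(p) > 0$.

It follows that $g(v) < g(u)$ for every unit vector $v \neq u$. Otherwise, for small $\varepsilon > 0$, the vector $w = (1 - \varepsilon)u + \varepsilon v$ would satisfy $g(w) \ge g(u)$ and $0 < |w| < 1$. This would give $g(w/|w|) > g(u)$, contrary to local maximality.

Now let $x \neq p$ be a point of the copy. Then $v \cdot x - h(v) < \delta(p)$ for every unit vector $v$: for $v \neq u$ because the left-hand side is at most $g(v)$, and for $v = u$ because $p$ is the $u$-peak. Therefore $\delta(x) < \delta(p)$. \end{myproof}

Let $S$ be the set of all points of $\Lambda$ which end no copy of $A$ or $B$. First we count this set, and then we show that it is an optimal seed. Whenever a point $p$ is under discussion, $u$ denotes a vector chosen for it as in Lemma \ref{peak}.

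\begin{lemma} \label{count} We have $|S| = |(P + Q) \cap \Lambda| - |P \cap \Lambda| - |Q \cap \Lambda|$. \end{lemma}

\begin{myproof} Let $p \in \Lambda$ lie outside $P + Q$. One of the patterns has a $u$-peak, so $p$ is the $u$-peak of a copy of that pattern. By (iii), $p$ ends this copy. Thus $S \subseteq P + Q$.

By (i) and (ii), a point in $P + Q$ ends at most one copy of $A$ or $B$ in total. Since the points in $P + Q$ come first, the copies which they end are exactly those contained in $P + Q$. By \eqref{fit}, there are $|Q \cap \Lambda| + |P \cap \Lambda|$ of these. \end{myproof}

\begin{lemma} \label{optimal} The seed $S$ percolates, and no smaller seed does. \end{lemma}

\begin{myproof} Each point outside $S$ ends a copy of $A$ or $B$, so $S$ percolates by induction along the sequence.

Given $\eta \colon \Lambda \to \mathbb{F}_2$, write $\eta(X)$ for the sum of $\eta$ over a finite set $X$. Call $\eta$ \emph{even} if this sum vanishes on every copy of $A$ or $B$. In such a copy, any one value of an even function is determined by the others. Hence an even function is determined by its values on any percolating seed, and a percolating seed of size $s$ allows at most $2^s$ even functions. It is therefore enough to extend each of the $2^{|S|}$ functions $S \to \mathbb{F}_2$ to an even function.

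Go along the sequence. At each point outside $S$, select one copy of $A$ or $B$ which it ends, and give the point the value which makes the sum over that copy zero. Suppose that the resulting function $\eta$ is not even, and let $p$ be the first point which ends a copy of $A$ or $B$ with nonzero sum. Then $p$ also ends its selected copy, whose sum is zero. By (i), the patterns have $u$-peaks $a \in A$ and $b \in B$, and these two copies are $A + b + q$ and $B + a + q$ in some order, where $q = p - a - b$. As $p$ is the $u$-peak of $A + B + q$, parts (ii) and (iii) show that $p$ ends $A + B + q$.

Summing $\eta(a' + b' + q)$ over all $(a', b') \in A \times B$ in two ways, we obtain \[\sum_{b' \in B} \eta(A + b' + q) = \sum_{a' \in A} \eta(B + a' + q).\] The copies with $b' \neq b$ on the left, and with $a' \neq a$ on the right, are subsets of $A + B + q$ which miss its $u$-peak $p$. They end before $p$, and so their sums vanish. We are left with $\eta(A + b + q) = \eta(B + a + q)$, a contradiction. \end{myproof}

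The theorem now follows by varying the shift.

\begin{myproof}[Proof of Theorem \ref{main}] Suppose that $u$ is a stable direction. Any finite seed lies in a half-plane $\{x \mid u \cdot x \le c\}$. Neither pattern has a $u$-peak, so a copy with a point outside this half-plane has at least two points outside it. Hence the process never leaves the half-plane.

Suppose now that there is no stable direction, and let $m$ be the minimum size of a percolating seed in $\mathbb{Z}^2$. Shifting the lattice does not change this minimum. So Lemmas \ref{count} and \ref{optimal} give \[m = |(P + Q) \cap (\mathbb{Z}^2 + t)| - |P \cap (\mathbb{Z}^2 + t)| - |Q \cap (\mathbb{Z}^2 + t)|\] for almost every $t$. Integrating by means of \eqref{mean}, we conclude that \[m = \vol(P + Q) - \vol P - \vol Q = \mix(P, Q). \qedhere\] \end{myproof}

By Lemma \ref{peak}(i), our seed percolates even if a point may only be occupied when it is a vertex of the convex hull of the copy being completed. Restricting the rule cannot help a smaller seed to percolate. Thus we also obtain the version of Theorem \ref{main} with marked vertices noted in \cite[Section 7]{B}.

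\section{Higher Dimensions and Further Work} \label{further}

Consider now any patterns $A_1$, $A_2$, $\ldots$, $A_k$ in $\mathbb{Z}^d$, and let $W$ be the Minkowski sum of their convex hulls. Call a unit vector $u$ stable if none of the patterns has a $u$-peak. It is asked in \cite[Section 7]{B} whether stable directions are the only obstruction to a finite percolating seed. Showing that $W \cap \mathbb{Z}^d$ percolates is also proposed there, as one of two steps towards a formula in higher dimensions. Our argument settles both points.

\begin{proposition} \label{high} If there is no stable direction, then $W \cap \mathbb{Z}^d$ percolates. If there is one, then no finite seed percolates. \end{proposition}

\begin{myproof} The second claim follows as in the plane, with a half-space in place of the half-plane. For the first, define $\delta$ using $h = h_{A_1} + h_{A_2} + \cdots + h_{A_k}$, and sort $\mathbb{Z}^d$ by $\delta$. Let $p \in \mathbb{Z}^d \setminus W$, and let $u$ attain the maximum in $\delta(p)$. As $u$ is not stable, $p$ is the $u$-peak of a copy of some $A_i$. The proof of Lemma \ref{peak}(iii) uses neither the dimension nor the shift, but only that $\delta(p) > 0$ and that $h - h_{A_i}$ is convex. So $p$ ends this copy, and we finish by induction along the sequence. \end{myproof}

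We do not determine the minimum size of a percolating seed for $d \ge 3$ patterns in $d$ dimensions. The analogue of Lemma \ref{peak}(ii) says only that, at a generic point of $W$, some pattern has no $u$-peak. Up to $d - 1$ patterns may still have one, and so the count in Lemma \ref{count} no longer goes through. The mixed volume is a lower bound by \cite[Section 7]{B}, and we leave open the question, raised there, of whether it is attained.

\end{document}
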